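\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Landmark Fourier transform]{Fast Fourier transform on an arbitrary graph: landmarks give the exponent $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The graph Fourier transform expands a signal in an eigenbasis of the graph Laplacian. On a graph with $n$ vertices and no special structure it takes order $n^2$ operations, even after the eigenbasis has been computed. Whether a general graph has a fast transform is a basic question in graph signal processing, and the existing fast approximations have no worst-case guarantee of accuracy.
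We prove that a subquadratic transform always exists at any fixed frequency resolution. For every graph with polynomially bounded weights and Laplacian $L$, there are an orthogonal $U$ and a diagonal $\Lambda$ with $(1-\epsilon)L\preceq U\Lambda U^\top\preceq(1+\epsilon)L$, such that $U$ and $U^\top$ can be stored and applied at cost $n^{4/3}\operatorname{poly}(\epsilon^{-1},\log n)$.
More generally, if a symmetric contraction can be multiplied with a vector in $T\geq n$ operations, then it has an orthonormal basis of vectors, each confined to a spectral interval of length $2\epsilon$, that can be applied in $\epsilon^{-2}(nT)^{2/3}$ operations up to logarithmic factors.
The basis is obtained by filtering impulses placed at landmark vertices. We also prove a lower bound on the tradeoff between storage and conditioning that leads to the same exponent.

\medskip
\noindent\emph{Keywords:} graph Fourier transform, graph Laplacian, landmark, restricted invertibility, linear circuit.

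\noindent 2020 Math Subject Classification: 65T50, 65F15, 05C50, 68Q25.
\end{abstract}

\section{Introduction}

Fourier analysis owes much of its practical success to the fast Fourier transform (FFT). Many signals, however, live on networks, meshes or point clouds rather than on a regular grid. For such signals the eigenvectors of a graph Laplacian play the role of the complex exponentials, and the expansion in this basis is called the {\em graph Fourier transform} (GFT) \cite{Shuman}. The GFT is orthogonal, it has exactly one coefficient per vertex, and it diagonalizes all functions of the Laplacian. What it lacks is a fast algorithm.

Consider a graph of bounded degree on $n$ vertices. Its Laplacian is described by $\mathcal{O}(n)$ numbers, but its eigenvector matrix is in general dense. Storing that matrix takes $n^2$ numbers, and transforming one signal takes order $n^2$ operations. Le Magoarou, Gribonval and Tremblay \cite{LGT} raised the question of whether the FFT has a counterpart on general graphs, and proposed to look for a fast orthogonal matrix that diagonalizes the Laplacian approximately. To our knowledge, no subquadratic transform has been proved to diagonalize the Laplacian of every sparse graph with a small error in the operator norm. See \cite{Roth} for a recent statement that no subquadratic GFT is known.

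We construct such a transform, which we call the {\em landmark Fourier transform} (LFT). It has three steps. First, the spectrum is cut into narrow bands. Second, for each band we place impulses at a set of {\em landmark} vertices, slightly fewer than the dimension of the band, filter them, and orthonormalize the results by an iteration. Third, the few directions that are still missing are supplied by a small dense matrix. If about $r$ directions are left to the third step, the iteration has length about $n/r$ and the dense matrix has about $r^2$ entries. On a sparse graph the two costs balance at $r=n^{2/3}$, which gives $n^{4/3}$.

\subsection{Related work -- fast transforms}

Known fast transforms fall into two groups. Those in the first group use special structure. Examples are distance transitive graphs \cite{DHR}, product graphs \cite{SM}, and weighted paths, whose Laplacians are tridiagonal \cite{GE}. Butterfly compression has recently been applied to eigenfunctions on compact manifolds \cite{BPO}. None of these methods covers a general sparse graph, which may be an expander with no symmetry.

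The methods in the second group apply to all graphs. They fix a cheap family of matrices and search it for a good approximate eigenbasis. Products of few plane rotations, or of similar elementary factors, are used in \cite{KTG,LGT,RR}, and a tree-based transform is proposed in \cite{Burchard}. Speed is built into these methods, but we know of no bound that makes their error small on every graph. Moreover, the error is usually measured in the Frobenius norm. This is an average over all modes, and it allows a few modes, such as the Fiedler vector, to be entirely wrong.

For the related task of applying the {\em inverse} of a matrix with $\mathcal{O}(n)$ nonzero entries, block Krylov methods give about $n^{3/2}$ operations in exact arithmetic after preprocessing \cite{Eberly}.

\subsection{Related work -- filters and landmarks}

A smooth function of a sparse matrix can be applied quickly through a Chebyshev expansion. This gives fast frames on every graph \cite{HVG}, but the frames are redundant. Orthonormalizing selected columns of a diffusion operator is the main step in diffusion wavelets \cite{CM}, whose speed depends on geometric and spectral assumptions. Sampling vertices according to the diagonal of a spectral projector is studied in \cite{Puy}.

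The work closest to ours is the critically sampled filter bank of Li, Jin and Shuman \cite{LJS}. Its atoms are filtered impulses, chosen band by band, and it is proposed there as an approximate GFT of coarse resolution. We start from the same kind of atoms, and compare the two constructions in Section \ref{sec:bank}.

Our landmarks are chosen by the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}, in the sharp form due to Spielman and Srivastava \cite{SS}. Handling a few bad directions by a dense computation, in order to shorten an iteration, is the idea of deflation \cite{Nicolaides}.

\subsection{Our contribution}

We show that every graph with polynomially bounded weights has a complete orthonormal basis that diagonalizes its Laplacian within a factor $1\pm\epsilon$ and is applied in $\tO(n^{4/3})$ operations for fixed $\epsilon$. Here $\tO$ hides logarithmic factors. The error is relative at every frequency, and the graph may be dense. The result follows from a theorem for all symmetric matrices that can be multiplied quickly with a vector. It needs no assumption on spectral gaps, multiplicities or eigenvectors.

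The main new tool is a way to cut the spectrum by an exact orthogonal projector at a place where there is no gap. The cut becomes {\em cheaper} when more eigenvalues are nearby. This is what allows a general spectrum to be handled with the same exponent as a gapped one.

Two limitations should be stated. We obtain $n^{4/3}$, not the $n\log n$ of the classical FFT. Also, the bound concerns storing and applying the transform. Its construction, done once per graph, uses dense linear algebra.

\subsection{Organization of the paper}

Section \ref{sec:alg} describes the algorithm. Sections \ref{sec:main} and \ref{sec:lower} contain the main theorems, and Section \ref{sec:disc} discusses what remains open. The proofs are in the appendices.

\section{Summary of the LFT algorithm}\label{sec:alg}

Throughout, $n\geq2$, $\norm{\cdot}$ is the Euclidean or the operator norm, and $\preceq$ is the Loewner order. A {\em projector} is always orthogonal. An {\em isometry} is a matrix $V$ with $V^\top V=I$, and it may have no columns. Fix a symmetric $A\in\R^{n\times n}$ with $\norm{A}\leq1$. For $K\subset\R$, let $E_K$ be the spectral projector of $A$ on $K$ and let $\nu(K):=\rank E_K$. We write $E_{\leq a}$ for $E_{(-\infty,a]}$, and similarly for other half-lines.

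\subsection{The algorithm for an isolated band}\label{sec:gapped}

Suppose that multiplication by $A$ takes $T\geq n$ operations, and that a band of $k$ eigenvalues is separated from the other eigenvalues by a constant gap. Its projector $E$ is then a smooth function of $A$ and costs $\tO(T)$. We want a fast isometry from $\R^k$ onto $\ran E$.

Take $1\leq r<k$. Choose $k-r$ landmarks, and let $\Omega\in\R^{n\times(k-r)}$ have weighted impulses at the landmarks as its columns. Set
\begin{equation}\label{eq:polar}
F:=E\Omega,\qquad V:=F(F^\top F)^{-1/2}.
\end{equation}
The landmarks can be chosen so that the condition number of $F$ is $\tO(k/r)$. Neither $F$ nor $V$ is stored. Instead, $V$ is applied by a polynomial iteration that passes $\tO(k/r)$ times between the landmarks and the whole graph.

The remaining projector $R:=E-VV^\top$ has rank $r$. Its range is spanned stably by its columns at $\mathcal{O}(r\log n)$ further landmarks, which we collect in $\Omega'$. Hence an orthonormal basis of $\ran R$ can be written as
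\begin{equation}\label{eq:core}
W=R\,\Omega'\,Y,
\end{equation}
where the dense core $Y$ has $\tO(r^2)$ entries. The required isometry is $[V\ W]$. It costs $\tO(Tn/r+r^2)$, which is $\tO((nT)^{2/3})$ when $r\approx(nT)^{1/3}$.

\subsection{Relationship with critically sampled filter banks}\label{sec:bank}

In the exact version of the filter bank in \cite{LJS}, a band of dimension $k$ receives $k$ landmarks, and the filtered impulses themselves are the atoms. Atoms in different bands are orthogonal, but atoms in one band are not. Inverting the transform thus depends on the condition number of a square matrix. Stopping $r$ landmarks short, as in \eqref{eq:polar}, gives a condition number that we can bound on every graph, and \eqref{eq:core} restores critical sampling.

A second difference is that a band is in general not isolated, so its projector is not cheap. The fast version in \cite{LJS} replaces it by a polynomial approximation, and neighboring bands then overlap. The LFT uses exactly orthogonal bands even when there are no gaps; see Section \ref{sec:idea}.

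\section{Complexity and accuracy of the LFT}\label{sec:main}

\subsection{Computational model}

A {\em linear circuit} is a sequence of gates. Each gate computes $\alpha u+\beta v$, where $u,v$ are inputs or earlier results and $\alpha,\beta$ are stored real constants. The number of gates bounds both the time and the storage, up to a constant factor.

\begin{definition}
Let $\tau\geq n$. We write $\cost(X)\lesssim\tau$ if, for every $\eta\in(0,1/2)$, some linear circuit with at most $C\tau\log^C(n/\eta)$ gates computes a matrix $\widetilde X$ with $\|\widetilde X-X\|\leq\eta$.
\end{definition}

In each statement below, the constant $C$ in the conclusion depends only on the constants in the hypotheses. A matrix $A$ with $m$ nonzero entries has $\cost(A)\lesssim m+n$. Note that there are two accuracy parameters. The {\em resolution} $\epsilon$ determines the basis. The {\em precision} $\eta$ says how accurately that basis is applied, and it enters only through logarithms.

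\subsection{Symmetric matrices}

\begin{theorem}[Fast approximate eigenbasis]\label{thm:main}
Let $A\in\R^{n\times n}$ be symmetric with $\norm{A}\leq1$ and $\cost(A)\lesssim T$, and let $0<\epsilon\leq1$. Then there are an orthogonal matrix $U=[u_1\ \cdots\ u_n]$ and a real diagonal matrix $D=\diag(d_1,\ldots,d_n)$ with the following properties.
\begin{enumerate}[(i)]
\item Each $u_i$ lies in $\ran E_{(d_i-\epsilon,\,d_i+\epsilon)}$.
\item For every nondecreasing $f:\R\to\R$,
\[
f(A-\epsilon I)\preceq Uf(D)U^\top\preceq f(A+\epsilon I).
\]
In particular, $\|A-UDU^\top\|\leq\epsilon$.
\item $\cost(U)\lesssim\epsilon^{-2}(nT)^{2/3}$, and the same holds for $U^\top$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:main}.

\begin{remark}
For fixed $\epsilon$, the bound is polynomially smaller than $n^2$ whenever $T$ is. The theorem uses $A$ only through its cost. It therefore covers dense matrices with a fast multiplication, such as Toeplitz matrices, as well as sparse ones.
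\end{remark}

By (i), isolated parts of the spectrum are resolved exactly.

\begin{corollary}[Exact invariant subspaces]
Suppose that a set $K$ of eigenvalues of $A$ is at distance at least $2\epsilon$ from all other eigenvalues. Then $\nu(K)$ of the columns of $U$ form an orthonormal basis of $\ran E_K$. In particular, if distinct eigenvalues of $A$ differ by at least $2\epsilon$, then $U$ is an exact eigenbasis.
\end{corollary}

\begin{proof}
An open interval of length $2\epsilon$ cannot meet both $K$ and the rest of the spectrum. So each $u_i$ lies in $\ran E_K$ or in its orthogonal complement.
\end{proof}

For example, let $B$ have $n$ columns, $\mathcal{O}(n)$ nonzero entries, and all its nonzero singular values between a positive constant and $1$. Taking $A=B^\top B$ gives an orthonormal basis of the null space of $B$ that is applied in $\tO(n^{4/3})$ operations.

\subsection{Graph Laplacians}

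An additive error says little about the lowest frequencies, which are often the most important ones. For Laplacians we obtain a relative error, and we can drop the sparsity assumption.

\begin{theorem}[Fast graph Fourier transform]\label{thm:graph}
Let $L$ be the Laplacian of an undirected weighted graph with $n$ vertices and $m$ edges, and let $M$ be a diagonal matrix. Suppose that the edge weights and the diagonal entries of $M$ lie in $[n^{-c},n^c]$ for a constant $c$. Set $\mathcal{L}:=M^{-1/2}LM^{-1/2}$. For every $0<\epsilon\leq1/2$, there are an orthogonal $U$ and a diagonal $\Lambda$ such that
\begin{equation}\label{eq:relative}
(1-\epsilon)\mathcal{L}\preceq U\Lambda U^\top\preceq(1+\epsilon)\mathcal{L}
\end{equation}
and
\[
\cost(U),\ \cost(U^\top)\lesssim\min\Big\{\epsilon^{-2}\big(n(m+n)\big)^{2/3},\ \epsilon^{-10/3}n^{4/3}\Big\}.
\]
\end{theorem}

The proof is given in Appendix \ref{app:graph}.

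\begin{remark}
The choice $M=I$ gives the combinatorial Laplacian, and the degree matrix gives the normalized one. Compare \eqref{eq:relative} with the objective $\|L-U\Lambda U^\top\|_F$ of \cite{LGT}. The bound \eqref{eq:relative} preserves the Dirichlet energy of every signal within a factor $1\pm\epsilon$. It therefore preserves every eigenvalue within that factor, and the null space exactly. On the other hand, our $U$ is given by a general linear circuit and not by a product of plane rotations.
\end{remark}

\subsection{Idea of handling a spectrum without gaps}\label{sec:idea}

A first attempt is to cut the spectrum where a window of width about $r/n$ contains at most $r$ eigenvalues, and to leave those eigenvalues to the dense core. A filter this sharp costs $Tn/r$. It is called $n/r$ times in \eqref{eq:polar}, so the total is $T(n/r)^2+r^2$. For a sparse matrix this gives only the exponent $3/2$.

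We avoid the loss by using only filters whose transition width is $\epsilon$, up to logarithmic factors. Suppose a window of that width contains $N$ eigenvalues. Proposition \ref{prop:cut} builds a projector that keeps everything below the window, removes everything above it, and costs about $Tn/N$. It need not commute with $A$. In this respect it resembles the smooth projections of Coifman and Meyer on the line \cite{AWW}. Those rely on a reflection symmetry, which a graph does not have. We use the eigenvectors inside the window as spare dimensions instead.

Each band is then filled in at most three rounds. The rounds preserve one invariant: when $\mathcal{O}(\rho)$ directions are missing, the part built so far costs about $Tn/\rho$. A cut with $N$ nearby eigenvalues is first evaluated when $\rho$ has come down to $N$, which is exactly when we can afford it.

\section{Storage versus conditioning}\label{sec:lower}

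One may hope that a better choice of the matrix $\Omega$ in \eqref{eq:polar} makes the dense core unnecessary. The next theorem shows that this fails for general projectors, whatever structure $\Omega$ has. For a matrix with $k$ columns, let $\cond$ be the ratio of its first and $k$-th singular values, and set it to $\infty$ if the matrix is not injective.

\begin{theorem}[Tradeoff]\label{thm:lower}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $n=2k\geq n_0$ and $S\geq1$, and let $\mathcal{F}$ be any family of at most $2^S$ matrices in $\R^{n\times k}$. Then there is a projector $P$ of rank $k$ such that
\[
\cond(P\Omega)\geq\frac{cn}{\sqrt S}\qquad\text{for all }\Omega\in\mathcal{F}.
\]
\end{theorem}

The proof is given in Appendix \ref{app:lower}. Consider a method that specifies $\Omega$ with $S$ stored bits and then orthonormalizes $P\Omega$ in a number of steps proportional to $\cond(P\Omega)$. If each product with $P$ is charged $T$, then storage plus time is at least a constant multiple of $S+Tn/\sqrt S\geq(nT)^{2/3}$ in the worst case.

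\section{Discussion and conclusion}\label{sec:disc}

We have shown that, at any fixed resolution, the quadratic cost of the GFT can be avoided on every graph while orthogonality and critical sampling are kept.

\subsection{Optimal exponent}

Theorem \ref{thm:lower} is a barrier for one class of methods. It is not a lower bound for general circuits, and the projector it produces is dense. Whether every sparse graph has a transform of nearly linear cost that satisfies \eqref{eq:relative} remains open. We have also not tried to optimize the powers of $\epsilon^{-1}$ and $\log n$.

\subsection{Preprocessing}

The construction is effective once dense eigendecompositions are available. The landmarks come from random sampling followed by the polynomial-time algorithm of \cite{SS}, and the core comes from a pseudoinverse. We do not claim that this preprocessing is subquadratic. The logarithmic factors are large, and we report no numerical experiments. A practical version would need a cheaper rule for choosing the landmarks.

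\begin{thebibliography}{99}

\bibitem{AWW} P. Auscher, G. Weiss and M. V. Wickerhauser. Local sine and cosine bases of Coifman and Meyer and the construction of smooth wavelets. In {\em Wavelets: A Tutorial in Theory and Applications}. Academic Press, 1992.

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. {\em SIAM J. Comput.}, 41, 2012.

\bibitem{BPO} P. G. Beckman, S. F. Potter and M. O'Neil. A butterfly-accelerated manifold harmonic transform. arXiv:2605.21828, 2026.

\bibitem{BT} J. Bourgain and L. Tzafriri. Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. {\em Israel J. Math.}, 57, 1987.

\bibitem{Burchard} P. Burchard. The fast tree transform. arXiv:2611.10466, 2026.

\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi. {\em Algebraic Complexity Theory}. Springer, 1997.

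\bibitem{Cheney} E. W. Cheney. {\em Introduction to Approximation Theory}. McGraw-Hill, 1966.

\bibitem{CM} R. R. Coifman and M. Maggioni. Diffusion wavelets. {\em Appl. Comput. Harmon. Anal.}, 21, 2006.

\bibitem{DS} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In {\em Handbook of the Geometry of Banach Spaces}, volume I. North-Holland, 2001.

\bibitem{DHR} J. R. Driscoll, D. M. Healy and D. N. Rockmore. Fast discrete polynomial transforms with applications to data analysis for distance transitive graphs. {\em SIAM J. Comput.}, 26, 1997.

\bibitem{Eberly} W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann and G. Villard. Faster inversion and other black box matrix computations using efficient block projections. In {\em Proc. ISSAC}, 2007.

\bibitem{GE} M. Gu and S. C. Eisenstat. A divide-and-conquer algorithm for the symmetric tridiagonal eigenproblem. {\em SIAM J. Matrix Anal. Appl.}, 16, 1995.

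\bibitem{HVG} D. K. Hammond, P. Vandergheynst and R. Gribonval. Wavelets on graphs via spectral graph theory. {\em Appl. Comput. Harmon. Anal.}, 30, 2011.

\bibitem{KTG} R. Kondor, N. Teneva and V. Garg. Multiresolution matrix factorization. In {\em Proc. ICML}, 2014.

\bibitem{LGT} L. Le Magoarou, R. Gribonval and N. Tremblay. Approximate fast graph Fourier transforms via multi-layer sparse approximations. {\em IEEE Trans. Signal Inform. Process. Netw.}, 4, 2018.

\bibitem{LJS} S. Li, Y. Jin and D. I. Shuman. Scalable $M$-channel critically sampled filter banks for graph signals. {\em IEEE Trans. Signal Process.}, 67, 2019.

\bibitem{Nicolaides} R. A. Nicolaides. Deflation of conjugate gradients with applications to boundary value problems. {\em SIAM J. Numer. Anal.}, 24, 1987.

\bibitem{PS} R. Peng and D. A. Spielman. An efficient parallel solver for SDD linear systems. In {\em Proc. STOC}, 2014.

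\bibitem{Puy} G. Puy, N. Tremblay, R. Gribonval and P. Vandergheynst. Random sampling of bandlimited signals on graphs. {\em Appl. Comput. Harmon. Anal.}, 44, 2018.

\bibitem{Roth} A. Roth. Towards understanding and avoiding limitations of convolutions on graphs. arXiv:2602.04709, 2026.

\bibitem{Rudelson} M. Rudelson. Random vectors in the isotropic position. {\em J. Funct. Anal.}, 164, 1999.

\bibitem{RR} C. Rusu and L. Rosasco. Constructing fast approximate eigenspaces with application to the fast graph Fourier transforms. arXiv:2002.09723, 2020.

\bibitem{SM} A. Sandryhaila and J. M. F. Moura. Big data analysis with signal processing on graphs. {\em IEEE Signal Process. Mag.}, 31, 2014.

\bibitem{Shuman} D. I. Shuman, S. K. Narang, P. Frossard, A. Ortega and P. Vandergheynst. The emerging field of signal processing on graphs. {\em IEEE Signal Process. Mag.}, 30, 2013.

\bibitem{SS} D. A. Spielman and N. Srivastava. An elementary proof of the restricted invertibility theorem. {\em Israel J. Math.}, 190, 2012.

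\bibitem{Szarek} S. J. Szarek. Condition numbers of random matrices. {\em J. Complexity}, 7, 1991.

\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. {\em Found. Comput. Math.}, 12, 2012.

\end{thebibliography}

\appendix

\section{Technical background for the proof}\label{app:background}

\subsection{Some basic facts about the cost}

Every matrix to which we assign a cost has $\mathcal{O}(n\log n)$ rows and columns and norm $n^{\mathcal{O}(1)}$. Replacing $\eta$ by $\eta\, n^{-\mathcal{O}(1)}$ shows that costs add under products of boundedly many such matrices, and under sums and concatenations of $n^{\mathcal{O}(1)}$ of them. Deleting or permuting columns does not increase the cost. Reversing a circuit computes the transposed matrix with a number of gates linear in the original size and the dimensions \cite[Chapter 13]{BCS}. Hence $\cost(X)\lesssim\tau$ implies $\cost(X^\top)\lesssim\tau$.

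Each lemma below may increase the power of the logarithm. The lemmas are nested only to a bounded depth, so the final power is a constant.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and satisfies $\|\chi^{(l)}\|_\infty\leq C_0^{l+1}(l!)^2$ for all $l$. The standard example has $-\chi'$ proportional to $e^{-1/(x(1-x))}$ on $(0,1)$. For $a<b$, define the smooth step
\[
\chi_{a,b}(x):=\chi\Big(\frac{x-a}{b-a}\Big),\qquad\text{so that}\qquad E_{\leq a}\preceq\chi_{a,b}(A)\preceq E_{<b}.
\]

\begin{lemma}[Smooth filters]\label{lem:filter}
Let $X$ be symmetric with $\norm X\leq1$ and $\cost(X)\lesssim\tau$. If $n^{-\mathcal{O}(1)}\leq b-a\leq1$, then $\cost(\chi_{a,b}(X))\lesssim\tau/(b-a)$.
\end{lemma}

\begin{proof}
By Jackson's theorem \cite[Chapter 4]{Cheney}, for $d\geq2l$ a function $f\in C^l[-1,1]$ is within $(\pi/d)^l\|f^{(l)}\|_\infty$ of a polynomial of degree $d$. Take $l$ of order $\log(1/\eta)$ and $d$ a large multiple of $l^2/(b-a)$. This gives a polynomial $\phi$ of degree $d$ within $\eta/2$ of $\chi_{a,b}$ on $[-1,1]$. Its coefficients in the Chebyshev basis $\mathsf T_0,\ldots,\mathsf T_d$ are at most $4$ in absolute value.

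After symmetrizing and rescaling, a circuit for $X$ gives a symmetric $\widetilde X$ with $\|\widetilde X\|\leq1$ such that $\Delta:=X-\widetilde X$ has norm at most $\eta/(8d^3)$. The three-term recurrence gives
\[
\mathsf T_j(X)-\mathsf T_j(\widetilde X)=\mathsf U_{j-1}(X)\Delta+2\sum_{i=1}^{j-1}\mathsf U_{j-1-i}(X)\,\Delta\,\mathsf T_i(\widetilde X),
\]
where the Chebyshev polynomials of the second kind satisfy $|\mathsf U_i|\leq i+1$ on $[-1,1]$. The left side therefore has norm at most $j^2\norm\Delta$, and $\|\phi(X)-\phi(\widetilde X)\|\leq\eta/2$. The same recurrence applies $\phi(\widetilde X)$ with $d$ calls to $\widetilde X$ and $\mathcal{O}(d)$ vector operations.
\end{proof}

\begin{lemma}[Orthonormalization]\label{lem:polar}
Suppose that $\cost(F)\lesssim\tau$ and $\kappa^{-2}I\preceq F^\top F\preceq4I$, where $1\leq\kappa\leq n^{\mathcal{O}(1)}$. Then $V:=F(F^\top F)^{-1/2}$ is an isometry onto $\ran F$, and $\cost(V)\lesssim\kappa\tau$.
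\end{lemma}

\begin{proof}
Set $\delta:=1/(4\kappa)$ and $\psi:=1-\chi_{\delta,2\delta}-\chi_{-2\delta,-\delta}$. Then $\psi(0)=0$, and $\psi(x)$ is the sign of $x$ when $|x|\geq2\delta$. The singular value decomposition of $F$ gives
\[
\psi\left(\frac12\begin{bmatrix}0&F\\F^\top&0\end{bmatrix}\right)=\begin{bmatrix}0&V\\V^\top&0\end{bmatrix}.
\]
Now apply Lemma \ref{lem:filter}.
\end{proof}

\subsection{Facts we need for choosing landmarks}

From now on $\ell:=\lceil C_1\log n\rceil$, where $C_1$ is a large absolute constant. The next lemma is a standard sampling argument going back to \cite{Rudelson}.

\begin{lemma}[Sampling]\label{lem:sample}
Let $Q$ be a projector on $\R^n$ of rank $q\geq1$. There is $\Omega\in\R^{n\times\ell q}$, each column of which is a multiple of a coordinate vector, such that $\norm\Omega\leq\sqrt{2n}$ and
\[
\tfrac12Q\preceq Q\Omega\Omega^\top Q\preceq\tfrac32Q.
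\]
\end{lemma}

\begin{proof}
Let $\pi_i:=(Q_{ii}/q+1/n)/2$. Draw the columns $\omega$ independently, with $\omega=e_i/\sqrt{\ell q\pi_i}$ with probability $\pi_i$. Then $\norm\Omega_F^2\leq2n$. The matrices $Q\omega\omega^\top Q$ have norm at most $2/\ell$, and their expectations sum to $Q$. By the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp} on $\ran Q$, the claimed bounds fail with probability at most $2qe^{-c\ell}$ for an absolute $c>0$. This is less than $1$ when $C_1$ is large.
\end{proof}

\begin{theorem}[Restricted invertibility {\cite[Theorem 2]{SS}}]\label{thm:RI}
Let $v_1,\ldots,v_p\in\R^k$ satisfy $\sum_iv_iv_i^\top=I$, and let $0<\theta<1$. Then some $\lfloor\theta^2k\rfloor$ of these vectors have a Gram matrix whose eigenvalues are all at least $(1-\theta)^2k/p$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main} -- fast approximate eigenbasis}\label{app:main}

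The proof has three parts.
\begin{itemize}
\item Part 1. Build fast isometries into a subspace from landmarks.
\item Part 2. Cut the spectrum by a fast projector where there is no gap.
\item Part 3. Choose the cuts, fill the bands, and complete the basis.
\end{itemize}
We often use the following observation. If $P\preceq X\preceq Q$ for projectors $P$ and $Q$, then $0\preceq X\preceq I$, the matrix $X$ fixes every vector of $\ran P$, and it vanishes on $\ker Q$. That is, $XP=PX=P$ and $XQ=QX=X$.

\subsection{Facts for Part 1}

\begin{lemma}[Almost complete systems]\label{lem:peel}
Let $P\preceq X\preceq Q$, where $P$ and $Q$ are projectors on $\R^n$ of ranks $k$ and $q$, and let $\cost(X)\lesssim\tau$. For every integer $t\geq1$ there is an isometry $V$ with at least $k-t$ columns such that $\ran V\subset\ran Q$ and $\cost(V)\lesssim\tau\max(1,q/t)$.
\end{lemma}

\begin{proof}
If $k\leq t$, take $V$ with no columns. Otherwise, let $\Omega$ be given by Lemma \ref{lem:sample} for $Q$, with columns $\omega_1,\ldots,\omega_p$ and $p=\ell q$. Regard $\Sigma:=P\Omega\Omega^\top P$ as an operator on $\ran P$. Since $P\preceq Q$, we have $\Sigma\succeq I/2$.

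Apply Theorem \ref{thm:RI} to the vectors $\Sigma^{-1/2}P\omega_i$, with $\theta^2=1-t/k$. Note that $1-\theta\geq t/(2k)$. We obtain a submatrix $\Omega_0$ of $\Omega$ with $k-t$ columns such that
\[
\Omega_0^\top P\Omega_0\succeq\frac12\cdot\frac{t^2}{4k^2}\cdot\frac kp\,I\succeq\frac{t^2}{8\ell q^2}\,I.
\]
Set $F:=X\Omega_0$. Since $PF=P\Omega_0$, the same lower bound holds for $F^\top F$. Since $F=XQ\Omega_0$, we have $\norm F^2\leq3/2$. Also $\ran F\subset\ran Q$. Lemma \ref{lem:polar} with $\kappa=\sqrt{8\ell}\,q/t$ gives $V$.
\end{proof}

The next lemma carries the invariant described in Section \ref{sec:idea}.

\begin{lemma}[Refinement]\label{lem:refine}
Let $B$ be a projector on $\R^n$, let $1\leq\rho'\leq\rho\leq n$ be integers, and let $\tau\geq n$. Suppose that
\begin{enumerate}[(a)]
\item $V$ is an isometry with $\ran V\subset\ran B$ and $\rank(B-VV^\top)\leq3\rho$;
\item $B_0\preceq X\preceq B$ for a projector $B_0$ with $\rank(B-B_0)\leq2\rho'$;
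\item $\cost(V)\lesssim\tau n/\rho$ and $\cost(X)\lesssim\tau n/\rho$.
\end{enumerate}
Then there is an isometry $V'$ with $\ran V'\subset\ran B$, $\rank(B-V'V'^\top)\leq3\rho'$ and $\cost(V')\lesssim\tau n/\rho'$.
\end{lemma}

\begin{proof}
Set $Q:=B-VV^\top$, $G:=I-VV^\top$ and $X':=GXG$. Then $0\preceq X'\preceq GBG=Q$ and $\cost(X')\lesssim\tau n/\rho$. Let $P$ be the projector onto $\ran B_0\cap\ran Q$. Both subspaces lie in $\ran B$, so $\rank P\geq\rank Q-2\rho'$. The positive semidefinite matrix $X'$ fixes every vector of $\ran P$, and hence $P\preceq X'$.

Lemma \ref{lem:peel} with $t=\rho'$ gives an isometry into $\ran Q$ with at least $\rank Q-3\rho'$ columns. Its cost is $\lesssim(\tau n/\rho)(3\rho/\rho')$. Append its columns to $V$.
\end{proof}

\begin{lemma}[Dense completion]\label{lem:complete}
Let $R$ be a projector on $\R^n$ of rank $q$ with $\cost(R)\lesssim\tau$. Then every isometry $W$ onto $\ran R$ satisfies $\cost(W)\lesssim\tau+q^2$.
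\end{lemma}

\begin{proof}
We may assume $q\geq1$. Let $\Omega$ be given by Lemma \ref{lem:sample} for $R$. The matrix $R\Omega$ has range $\ran R$, and its pseudoinverse $(R\Omega)^\dagger$ has norm at most $\sqrt2$. So $W=R\Omega Y$, where $Y:=(R\Omega)^\dagger W$ has $\ell q^2$ entries and norm at most $\sqrt2$.
\end{proof}

\subsection{Facts for Part 2}

\begin{proposition}[A sharp cut without a gap]\label{prop:cut}
Let $n^{-\mathcal{O}(1)}\leq\gamma\leq b-a\leq1$, and suppose that $N:=\nu([a,b])\geq1$. Then there is a projector $\Pi$ such that
\[
E_{\leq a-\gamma}\preceq\Pi\preceq E_{<b+\gamma}\qquad\text{and}\qquad\cost(\Pi)\lesssim\frac T\gamma\cdot\frac nN.
\]
\end{proposition}

\begin{proof}
Write $\tau_*:=Tn/(\gamma N)$. There are four steps.

\medskip
\noindent\textbf{[Step 1]} {\em A thin window next to a reservoir.}
Divide $[a,b]$ into $7\ell$ equal pieces. The interior $(c_0,c_3)$ of some piece contains at most $t:=\lfloor N/(7\ell)\rfloor$ eigenvalues. If $t=0$, take $\Pi:=E_{\leq c_0}=\chi_{c_0,c_3}(A)$ and use Lemma \ref{lem:filter}. So assume $t\geq1$. Then $t\geq N/(14\ell)$.

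One of the intervals $[a,c_0]$ and $[c_3,b]$ contains at least $(N-t)/2\geq3\ell t$ eigenvalues. The statement is unchanged when $(A,a,b,\Pi)$ is replaced by $(-A,-b,-a,I-\Pi)$. We may therefore assume
\begin{equation}\label{eq:reservoir}
\nu([c_3,b])\geq3\ell t.
\end{equation}
Let $c_1<c_2$ divide $[c_0,c_3]$ into three equal parts. Every smooth step of $A$ used below has width at least $\gamma/(21\ell)$, and hence cost $\lesssim T/\gamma$.

\medskip
\noindent\textbf{[Step 2]} {\em Most of the lower spectrum.}
Apply Lemma \ref{lem:peel} to $E_{\leq c_0}\preceq\chi_{c_0,c_1}(A)\preceq E_{\leq c_1}$. This gives an isometry $V_1$ into $\ran E_{\leq c_1}$ with at least $\rank E_{\leq c_0}-t$ columns and with $\cost(V_1)\lesssim\tau_*$. Define
\[
P:=E_{\leq c_1}-V_1V_1^\top,\qquad X:=\chi_{c_1,c_2}(A)-V_1V_1^\top,\qquad Q:=E_{\leq c_2}-V_1V_1^\top.
\]
Then $P$ and $Q$ are projectors, $P\preceq X\preceq Q$, $\cost(X)\lesssim\tau_*$, and
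\[
\rank Q\leq t+\nu((c_0,c_2])\leq2t.
\]
If $Q=0$, take $\Pi:=V_1V_1^\top=E_{\leq c_2}$. Otherwise, let $\Omega$ be given by Lemma \ref{lem:sample} for $Q$. It has $p\leq2\ell t$ columns.

\medskip
\noindent\textbf{[Step 3]} {\em The rest of the lower spectrum.}
The span of the columns of $X\Omega$ contains $\ran P$, but these columns need not be independent. We make them independent by adding small vectors from the reservoir. Apply Lemma \ref{lem:peel} to
\[
E_{[c_3,b]}\preceq\chi_{b,b+\gamma}(A)-\chi_{c_2,c_3}(A)\preceq E_{(c_2,b+\gamma)}.
\]
By \eqref{eq:reservoir}, the resulting isometry has at least $3\ell t-t\geq p$ columns. Keep exactly $p$ of them, and call the result $V_2$. Then $\ran V_2\subset\ran E_{(c_2,b+\gamma)}$ and $\cost(V_2)\lesssim\tau_*$. Set
\[
F:=X\Omega+\tfrac1{12}V_2.
\]
The two terms have orthogonal ranges, because $\ran X\subset\ran Q\subset\ran E_{\leq c_2}$. Also $\norm{X\Omega}^2\leq\norm{Q\Omega}^2\leq3/2$. Hence $12^{-2}I\preceq F^\top F\preceq4I$. Lemma \ref{lem:polar} gives an isometry $V_3$ onto $\ran F$ with $\cost(V_3)\lesssim\tau_*$. Both $\ran Q$ and $\ran V_2$ are orthogonal to $\ran V_1$. Therefore
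\[
\Pi':=V_1V_1^\top+V_3V_3^\top
\]
is a projector, with $\Pi'\preceq E_{<b+\gamma}$ and $\cost(\Pi')\lesssim\tau_*$.

Let $x\in\ran P$. By Lemma \ref{lem:sample}, there is $y$ with $Q\Omega y=x$ and $\norm y\leq\sqrt2\norm x$. Then $X\Omega y=XQ\Omega y=Xx=x$, so $\norm{Fy-x}\leq\frac{\sqrt2}{12}\norm x$. Since $E_{\leq c_1}=V_1V_1^\top+P$ and $a\leq c_1$, it follows that
\begin{equation}\label{eq:leak}
\norm{(I-\Pi')E_{\leq a}}\leq\frac{\sqrt2}{12}<\frac18.
\end{equation}

\medskip
\noindent\textbf{[Step 4]} {\em Removing the error.}
Set $H:=I-\chi_{a-\gamma,a}(A)$ and $Z:=H(I-\Pi')H$. Then $0\preceq Z\preceq I$ and
\[
(I-\Pi')-Z=(I-H)(I-\Pi')+H(I-\Pi')(I-H).
\]
Since $I-H=E_{\leq a}(I-H)$, each term on the right has norm less than $1/8$ by \eqref{eq:leak}. So $Z$ is within $1/4$ of a projector, and its spectrum lies in $[0,1/4]\cup[3/4,1]$. Thus
\[
\Pi:=\chi_{1/4,3/4}(Z)
\]
is a projector, and $\cost(\Pi)\lesssim\tau_*$ by Lemma \ref{lem:filter}.

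If $x\in\ran E_{\leq a-\gamma}$, then $Hx=0$, so $Zx=0$ and $\Pi x=x$. If $x\in\ran E_{\geq b+\gamma}$, then $Hx=x$ and $\Pi'x=0$, so $Zx=x$ and $\Pi x=0$. These are the two claimed inequalities.
\end{proof}

\subsection{Finish the proof of Theorem \ref{thm:main}}

If $\epsilon<1/n$ or $T>n^2$, the bound in (iii) exceeds $n^2$, and an exact eigenbasis stored as a dense matrix suffices. So assume $\epsilon\geq1/n$ and $T\leq n^2$. Set
\[
r:=\lceil(nT)^{1/3}\rceil\leq n,\qquad\tau:=T/\epsilon,\qquad J:=\lceil2/\epsilon\rceil+2,
\]
and $x_j:=-1+(j-1)\epsilon$ for $0\leq j\leq J$. Note that $x_1=-1$ and $x_{J-1}\geq1$.

\medskip
\noindent\textbf{[Step 1]} {\em Choosing the cuts.}
Let $s:=\lceil\log_2n\rceil+1$ and $\gamma:=\epsilon/(4s+2)$. Fix $1\leq j\leq J$ and consider the nested intervals
\[
K_i:=[x_{j-1}+2i\gamma,\ x_j-2i\gamma],\qquad0\leq i\leq s.
\]
Each has length at least $2\gamma$. There is $i<s$ with $\nu(K_{i+1})\geq\nu(K_i)/2$. Indeed, if this fails for all $i<s-1$, then $\nu(K_{s-1})<n/2^{s-1}\leq1$. So $\nu(K_{s-1})=0$, and $i=s-1$ works. Write $[a_j,b_j]:=K_{i+1}$ and
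\[
N_j:=\nu([a_j-2\gamma,\,b_j+2\gamma])\leq2\nu([a_j,b_j]).
\]
If $N_j>r$, let $\Pi_j$ be given by Proposition \ref{prop:cut} for $[a_j,b_j]$ and $\gamma$. Then
\begin{equation}\label{eq:cutcost}
\cost(\Pi_j)\lesssim\tau n/N_j\qquad\text{if }N_j>r.
\end{equation}
If $N_j\leq r$, set $\Pi_j:=E_{\leq a_j}$. In this case $\Pi_j$ is used only in the analysis and is never evaluated. In both cases, define
\begin{align*}
E_j^-&:=E_{\leq a_j-2\gamma}, & \Pi_j^-&:=\chi_{a_j-2\gamma,\,a_j-\gamma}(A),\\
E_j^+&:=E_{<b_j+2\gamma}, & \Pi_j^+&:=\chi_{b_j+\gamma,\,b_j+2\gamma}(A).
\end{align*}
Then $\cost(\Pi_j^\pm)\lesssim\tau$, $\rank(E_j^+-E_j^-)\leq N_j$, and
\begin{equation}\label{eq:chain}
E_{\leq x_{j-1}}\preceq E_j^-\preceq\Pi_j^-\preceq\Pi_j\preceq\Pi_j^+\preceq E_j^+\preceq E_{<x_j}.
\end{equation}
In particular, $0=\Pi_1\preceq\Pi_2\preceq\cdots\preceq\Pi_J=I$. The {\em bands}
\[
B_j:=\Pi_{j+1}-\Pi_j,\qquad1\leq j<J,
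\]
are therefore mutually orthogonal projectors that sum to $I$, and
\begin{equation}\label{eq:band}
B_j\preceq E_{(x_j-\epsilon,\,x_j+\epsilon)}.
\end{equation}

\medskip
\noindent\textbf{[Step 2]} {\em Filling a band.}
Fix $1\leq j<J$. We claim that there is an isometry $V_j$ with
\begin{equation}\label{eq:fill}
\ran V_j\subset\ran B_j,\qquad\rank(B_j-V_jV_j^\top)\leq3r,\qquad\cost(V_j)\lesssim\tau n/r.
\end{equation}
Set $\rho_1:=\max\{r,N_j,N_{j+1}\}$ and $\rho_2:=\max\{r,\min(N_j,N_{j+1})\}$, so that $n\geq\rho_1\geq\rho_2\geq r$. We start from the isometry with no columns and apply Lemma \ref{lem:refine} with $B=B_j$ at most three times. Each time, the inequalities $B_0\preceq X\preceq B_j$ follow from \eqref{eq:chain}.

In the first round, take $(\rho,\rho')=(n,\rho_1)$ and
\[
X=\Pi_{j+1}^--\Pi_j^+,\qquad B_0=E_{j+1}^--E_j^+.
\]
Here $\cost(X)\lesssim\tau$ and $\rank(B_j-B_0)\leq N_j+N_{j+1}\leq2\rho_1$. If $\rho_1=r$, this proves \eqref{eq:fill}.

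Otherwise, run a second round with $(\rho,\rho')=(\rho_1,\rho_2)$ and
\[
(X,B_0)=\begin{cases}(\Pi_{j+1}^--\Pi_j,\ E_{j+1}^--\Pi_j)&\text{if }N_j\geq N_{j+1},\\[2pt](\Pi_{j+1}-\Pi_j^+,\ \Pi_{j+1}-E_j^+)&\text{if }N_j<N_{j+1}.\end{cases}
\]
The only sharp cut in $X$ is the one whose count equals $\rho_1>r$. So $\cost(X)\lesssim\tau n/\rho_1$ by \eqref{eq:cutcost}. Also $\rank(B_j-B_0)\leq\min(N_j,N_{j+1})\leq\rho_2$. If $\rho_2=r$, this proves \eqref{eq:fill}.

Otherwise, both $N_j$ and $N_{j+1}$ are at least $\rho_2>r$. So $\cost(B_j)\lesssim\tau n/\rho_2$ by \eqref{eq:cutcost}. A third round with $(\rho,\rho')=(\rho_2,r)$ and $X=B_0=B_j$ proves \eqref{eq:fill}.

Note that each cut is built directly from $A$, and each $V_j$ uses only two cuts. The depth of nesting thus does not depend on $J$.

\medskip
\noindent\textbf{[Step 3]} {\em Completing the basis.}
Let $W_j$ be any isometry onto $\ran(B_j-V_jV_j^\top)$, and set
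\[
V:=[V_1\ \cdots\ V_{J-1}],\qquad W:=[W_1\ \cdots\ W_{J-1}],\qquad U:=[V\ W].
\]
Since the bands are orthogonal and sum to $I$, the matrix $U$ is orthogonal. By \eqref{eq:fill}, $\cost(V)\lesssim J\tau n/r$. The projector $R:=I-VV^\top$ obeys the same bound and has rank at most $3Jr$, and $W$ is an isometry onto $\ran R$. Lemma \ref{lem:complete} gives
\[
\cost(U)\lesssim\frac{J\tau n}{r}+(Jr)^2=\mathcal{O}\big(\epsilon^{-2}(nT)^{2/3}\big).
\]
Together with transposition, this proves (iii).

\medskip
\noindent\textbf{[Step 4]} {\em Accuracy.}
Set $d_i:=x_j$ whenever $u_i$ is a column of $V_j$ or $W_j$. Then (i) follows from \eqref{eq:band}. For a nondecreasing $f$, summation by parts gives
\[
Uf(D)U^\top=\sum_{j=1}^{J-1}f(x_j)B_j=f(x_1)I+\sum_{j=2}^{J-1}\big(f(x_j)-f(x_{j-1})\big)(I-\Pi_j).
\]
The coefficients in the last sum are nonnegative, and $E_{\geq x_j}\preceq I-\Pi_j\preceq E_{>x_{j-1}}$ by \eqref{eq:chain}. Hence
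\[
f_-(A)\preceq Uf(D)U^\top\preceq f_+(A).
\]
Here, for $\lambda\in[-1,1]$, $f_-(\lambda)$ is the value of $f$ at the largest $x_j\leq\lambda$, and $f_+(\lambda)$ is its value at the smallest $x_j\geq\lambda$. Since $f_-(\lambda)\geq f(\lambda-\epsilon)$ and $f_+(\lambda)\leq f(\lambda+\epsilon)$, we obtain (ii). \qed

\section{Proof of Theorem \ref{thm:graph} -- graph Laplacians}\label{app:graph}

We use two published results.
\begin{itemize}
\item (Peng and Spielman \cite{PS}.) Let $\Sigma\in\R^{n\times n}$ be symmetric, positive definite and diagonally dominant, with $m'$ nonzero entries and condition number $n^{\mathcal{O}(1)}$. For every $\eta\in(0,1/2)$, a linear circuit with $m'\log^{\mathcal{O}(1)}(n/\eta)$ gates computes a matrix $Z$ with $\|Z-\Sigma^{-1}\|\leq\eta\|\Sigma^{-1}\|$. The circuit is Richardson iteration preconditioned by their approximate inverse chain.
\item (Batson, Spielman and Srivastava \cite{BSS}.) For every Laplacian $L$ and $0<\delta<1$, there is a Laplacian $L'$ with $\mathcal{O}(n/\delta^2)$ edges such that $(1-\delta)L\preceq L'\preceq(1+\delta)L$.
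\end{itemize}

By the assumption on the weights, the nonzero eigenvalues of $\mathcal{L}$ lie in an interval $[\alpha,\beta]$ with $\alpha=n^{-\mathcal{O}(1)}$, $\beta=2^{h-1}\alpha$ and $h=\mathcal{O}(\log n)$ a positive integer. Put $\mu_i:=2^i\alpha$ and
\[
g(\lambda):=\frac1h\sum_{i=0}^{h-1}\frac{\lambda}{\lambda+\mu_i},\qquad A:=g(\mathcal{L})=I-\frac1h\sum_{i=0}^{h-1}\mu_iM^{1/2}(L+\mu_iM)^{-1}M^{1/2}.
\]
Then $\norm A\leq1$. The first result, applied to each $L+\mu_iM$, gives $\cost(A)\lesssim m+n$.

The function $g$ is increasing, $g(0)=0$, and $g(\alpha/2)\geq1/(3h)$. Every $\lambda\in[\alpha/2,2\beta]$ is within a factor $2$ of some $\mu_i$. On this interval, therefore,
\[
\lambda g'(\lambda)=\frac1h\sum_{i=0}^{h-1}\frac{\lambda\mu_i}{(\lambda+\mu_i)^2}\geq\frac2{9h}.
\]
Set $\epsilon':=\epsilon/(10h)$. Since $|\log(1\pm\epsilon)|\geq\epsilon/2$, integration gives
\begin{equation}\label{eq:logscale}
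g((1-\epsilon)\lambda)\leq g(\lambda)-\epsilon',\qquad g(\lambda)+\epsilon'\leq g((1+\epsilon)\lambda)\qquad\text{for }\lambda\in[\alpha,\beta].
\end{equation}
Define a nondecreasing function $f$ by
\[
f(x):=\begin{cases}0&x<g(\alpha/2),\\ g^{-1}(x)&g(\alpha/2)\leq x\leq g(2\beta),\\ 2\beta&x>g(2\beta).\end{cases}
\]
For every eigenvalue $\lambda$ of $\mathcal{L}$ we have
\[
(1-\epsilon)\lambda\leq f(g(\lambda)-\epsilon')\leq f(g(\lambda)+\epsilon')\leq(1+\epsilon)\lambda.
\]
For $\lambda\neq0$ this follows from \eqref{eq:logscale}, and for $\lambda=0$ it follows from $\epsilon'<g(\alpha/2)$. Apply Theorem \ref{thm:main} to $A$ with resolution $\epsilon'$, and set $\Lambda:=f(D)$. Part (ii) gives \eqref{eq:relative}, and part (iii) gives the bound $\epsilon^{-2}(n(m+n))^{2/3}$.

For the other bound, first replace $L$ by a sparsifier $L'$ with $\delta=\epsilon/3$. The argument above uses the edge weights only through polynomial bounds on the nonzero eigenvalues, and $L'$ inherits these bounds. Run it for $L'$ with $\epsilon/3$ in place of $\epsilon$. Since $(1-\epsilon/3)^2\geq1-\epsilon$ and $(1+\epsilon/3)^2\leq1+\epsilon$, we obtain \eqref{eq:relative} at cost $\epsilon^{-2}(n^2/\epsilon^2)^{2/3}=\epsilon^{-10/3}n^{4/3}$. Use the cheaper of the two constructions. \qed

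\section{Proof of Theorem \ref{thm:lower} -- the tradeoff}\label{app:lower}

Below, $c_i$ and $C_i$ denote positive absolute constants. We use the following estimate of Szarek \cite{Szarek}. If $\Gamma$ is a $k\times k$ matrix of independent standard Gaussians, with singular values $s_1\geq\cdots\geq s_k$, then for $1\leq d\leq k/2$,
\begin{equation}\label{eq:szarek}
\mathbb{P}\big(s_{k-d}>C_2d/\sqrt k\big)\leq C_2e^{-c_2d^2}.
\end{equation}

Since $\cond\geq1$, after decreasing $c$ we may assume that $S$ is at most a small constant multiple of $n^2$. We may also discard the members of $\mathcal{F}$ that are not injective.

Let $G\in\R^{n\times k}$ have independent standard Gaussian entries, and let $P$ be the projector onto $\ran G$. For large $n$, with probability at least $3/4$ all singular values of $G$ lie in $[0.3\sqrt k,\,2.5\sqrt k]$ \cite[Theorem II.13]{DS}. The matrices $P\Omega$ and $(G^\top G)^{-1/2}G^\top\Omega$ have the same singular values. On this event, therefore,
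\begin{equation}\label{eq:reduce}
\cond(P\Omega)\geq\tfrac19\cond(G^\top\Omega)\qquad\text{for all }\Omega.
\end{equation}

Fix $\Omega\in\mathcal{F}$ with singular values $\sigma_1\geq\cdots\geq\sigma_k>0$, and set $\Sigma:=\diag(\sigma_1,\ldots,\sigma_k)$. By rotation invariance, $G^\top\Omega$ has the singular values of $\Gamma\Sigma$, with $\Gamma$ as in \eqref{eq:szarek}. Let $1\leq d\leq k/2$.

Except with probability $e^{-c_3kd}\leq e^{-c_3d^2}$, one of the first $d$ columns of $\Gamma$ has norm at least $\sqrt k/2$. Then
\[
\norm{\Gamma\Sigma}\geq\sigma_d\sqrt k/2.
\]
Next, the right singular vectors of $\Gamma$ for $s_{k-d},\ldots,s_k$ span a space of dimension $d+1$. This space contains a unit vector $z$ whose first $d$ coordinates vanish. For $y:=\Sigma^{-1}z$ we have $\norm y\geq1/\sigma_d$ and $\norm{\Gamma\Sigma y}\leq s_{k-d}$. So the smallest singular value of $\Gamma\Sigma$ is at most $\sigma_ds_{k-d}$. Combining these two bounds with \eqref{eq:szarek} gives
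\[
\mathbb{P}\Big(\cond(G^\top\Omega)<\frac k{2C_2d}\Big)\leq C_4e^{-c_4d^2}.
\]
Take $d:=\lceil C_5\sqrt S\rceil$, with $C_5$ so large that $2^SC_4e^{-c_4d^2}\leq1/4$. Our assumption on $S$ ensures that $d\leq k/2$. By a union bound and \eqref{eq:reduce}, with probability at least $1/2$ every $\Omega\in\mathcal{F}$ satisfies
\[
\cond(P\Omega)\geq\frac{k}{18C_2d}\geq\frac{cn}{\sqrt S}.
\]
Any such realization of $P$ proves the theorem. \qed

\end{document}
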